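\documentclass{article}
\usepackage{theorem,amsmath,amssymb}
\newtheorem{Th}{Theorem}
\newtheorem{Le}{Lemma}
\newcommand{\rot}{\mathop{\rm rot}}

\begin{document}
\title{A short proof of the maximum modulus estimate for the Navier-Stokes system in domains of polyhedral type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The maximum modulus estimate of Maz'ya and Rossmann for the stationary Navier-Stokes system is
derived, together with its linear counterpart, from the unweighted $L_p$ theory of the Stokes problem
with zero boundary data. No estimates of Green's matrix are needed.
\end{abstract}

\section{Introduction}

We study the Dirichlet problem
\begin{equation} \label{NS}
-\nu\, \Delta v + (v\cdot \nabla)\, v + \nabla p = 0,\quad \nabla \cdot v =0
   \ \mbox{ in } \Omega,\quad v|_{\partial\Omega}=\phi
\end{equation}
with $\nu>0$ in a bounded domain $\Omega\subset\mathbb{R}^3$ of polyhedral type. As in \cite{mr},
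the boundary consists of finitely many $C^2$ faces, $C^2$ edges and vertices, and near each edge point
or vertex some $C^2$ diffeomorphism takes $\Omega$ onto the part of a polyhedron lying in the unit
ball. Such a domain need not be Lipschitz. The data are subject to the conditions
\begin{equation} \label{flux}
M=\|\phi\|_{L_\infty(\partial\Omega)}<\infty,\qquad
\int_{\Gamma_j}\phi\cdot n\, d\sigma=0\quad\mbox{for } j=0,\ldots,N,
\end{equation}
where $\Gamma_0,\ldots,\Gamma_N$ are the boundaries of the components of
$\mathbb{R}^3\setminus\overline\Omega$.

For the linear problem
\begin{equation} \label{St}
-\Delta w + \nabla q = 0,\quad \nabla \cdot w =0 \ \mbox{ in }\Omega, \quad w|_{\partial\Omega} = \phi,
\end{equation}
the bound $|w|\le cM$ in smooth domains goes back to Odqvist \cite{Odqvist} (see also
\cite{MaRu}). It was obtained for domains of polyhedral type by Maz'ya and Plamenevski\u{\i}
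\cite{mp} and for three-dimensional Lipschitz domains by Shen \cite{Shen}. Solonnikov \cite{Sol}
bounded the solutions of (\ref{NS}) in smooth domains by a function of $M$. Maz'ya and Rossmann
\cite{mr} proved that
\begin{equation} \label{main}
\| v\|_{L_\infty(\Omega)} \le c_0\, M\, e^{c_1M/\nu}
\end{equation}
in domains of polyhedral type, and Russo \cite{Russo} subsequently treated Lipschitz domains.

The purpose of this paper is to give a simpler proof of (\ref{main}). The argument in \cite{mr} rests on
two results of \cite{mp}: the solvability in $W^{1,s}$ of the Stokes problem with zero boundary data, and
pointwise estimates of Green's matrix near edges and vertices. We show that the first of them is enough.
The main step is to apply it twice, to a solution of the adjoint problem and to the products of this
solution with linear functions. This proves the linear maximum modulus estimate (Lemma \ref{l1}).
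Furthermore, the two auxiliary boundary value problems by which a vector potential is constructed in
\cite{mr} are replaced by the Hahn-Banach theorem and the Biot-Savart formula (Lemma \ref{l2}), and the
energy estimate is arranged so that the pressure does not enter.

The remaining ideas are borrowed. The logarithmic cut-off of a vector potential is due to Hopf
\cite{Hopf}. The plan of estimating $v$ first in $L_6$ and then raising the exponent is that of
\cite{Sol,mr}. Duality followed by dyadic summation is a familiar route to weak maximum principles,
compare \cite{Schatz,LL,Shen}.

Condition (\ref{flux}) calls for a comment. Only the vanishing of the total flux is written down in
\cite{mr}, which is the same condition if $\mathbb{R}^3\setminus\overline\Omega$ is connected. If
$\Omega$ has cavities, the proof in \cite{mr} requires (\ref{flux}) as well: it uses a representation
$w=\rot b$ (Lemma 2 there), and this forces the flux through every $\Gamma_j$ to vanish. We do not
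claim (\ref{main}) for arbitrary fluxes with zero sum. By the Leray-Schauder theorem, that would settle
Leray's existence problem for these domains, which to our knowledge is open in three dimensions without
symmetry (see \cite{KPR,Zhang}). Small nonzero fluxes are covered by the remark at the end of the paper.

\section{Estimates for the linear Stokes problem}

We write $\|\cdot\|_t$ for the norm in $L_t(\Omega)$, $t'=t/(t-1)$, and $W^{-1,t}(\Omega)$ for the dual
of $W_0^{1,t'}(\Omega)$. The same symbols are used for scalar and vector functions. The constants $c$
depend only on $\Omega$. Let $d(x)$ be the distance from $x$ to $\partial\Omega$, and let $r(x)$ be the
distance to the set ${\cal S}$ of edge points and vertices ($r=1$ if ${\cal S}$ is empty).

Some elementary properties of polyhedra carry over to $\Omega$ by the local diffeomorphisms. Both
$\Omega$ and the components of its exterior in a large ball satisfy the cone condition and can be cut into
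finitely many Lipschitz pieces. Thus the inequalities of Sobolev and Poincar\'e and the trace theorem for
$W^{1,1}$ hold in these domains, and Hardy's inequality $\|u/d\|_2\le c\,\|\nabla u\|_2$ holds in
$W_0^{1,2}(\Omega)$. For fixed $a\in[0,1)$ and all balls $B(x,\lambda)$, we have
\begin{equation} \label{area}
\int_{\partial\Omega\cap B(x,\lambda)} r^{-a}\, d\sigma \le c_a\, \lambda^{2-a}.
\end{equation}
Finally, there is a number $\varepsilon\in(0,1/4]$ such that, for $\xi\in\partial\Omega\setminus{\cal S}$,
the part of $\partial\Omega$ in $B(\xi,\varepsilon r(\xi))$ is a single $C^2$ graph, with bounds
independent of $\xi$.

We quote two results on the problem
\begin{equation} \label{adj}
-\Delta z+\nabla Q=f,\quad \nabla\cdot z=g\ \mbox{ in }\Omega,\quad z|_{\partial\Omega}=0,\quad
\int_\Omega Q\, dx=0 .
\end{equation}

{\bf (A)} {\em There exists $s\in(3,4)$ with the following property. If $s'\le t\le s$,
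$f\in W^{-1,t}(\Omega)$, $g\in L_t(\Omega)$ and $\int_\Omega g\,dx=0$, then {\em (\ref{adj})} has a
unique solution in $W_0^{1,t}(\Omega)\times L_t(\Omega)$, and the function $H=|\nabla z|+|Q|$ satisfies}
\[
\|H\|_t\le c\,\big(\|f\|_{W^{-1,t}(\Omega)}+\|g\|_t\big).
\]
This is \cite[Th.6.1]{mp} with all weight exponents equal to zero. The conditions of that theorem
then hold for $t$ in a neighborhood of $[3/2,3]$. (The case $g\ne0$ reduces to $g=0$ by
Bogovski\u{\i}'s solution of the divergence equation \cite[Sect.III.3]{Galdi}.) The number $s$ is
fixed from now on.
\medskip

{\bf (B)} {\em Let $f\in L_s(\Omega)$ and $g=0$. Then $(z,Q)\in W^{2,s}\times W^{1,s}$ outside every
neighborhood of ${\cal S}$, and
\[
H(\xi)\le c\, R^{-3/t}\,\|H\|_{L_t(\Omega\cap B(\xi,R))}+c\, R^{1-3/s}\,\|f\|_{L_s(\Omega\cap B(\xi,R))}
\]
for $\xi\in\partial\Omega\setminus{\cal S}$, $0<R\le\varepsilon r(\xi)$ and $2\le t\le s$.}
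\medskip

\noindent
This is classical local regularity at a $C^2$ boundary. After a dilation to $R=1$, one uses the local
estimate of $\nabla^2z$ and $\nabla Q$ \cite[Th.IV.5.1]{Galdi} first in $L_t$ and then in $L_s$,
together with the imbeddings $W^{1,t}\subset L_s$ and $W^{1,s}\subset C$.
\medskip

Since $\phi$ is merely bounded, we have to specify what is meant by the solution of (\ref{St}). Let
$f\in L_s(\Omega)$ and $g=0$. By (A) and (B) with $t=s$, we have $H\le c\,r^{-3/s}\|f\|_s$ on
$\partial\Omega$, and $r^{-3/s}$ is integrable there. Hence there is a unique $w\in L_{s'}(\Omega)$ such
that
\begin{equation} \label{def}
\int_\Omega w\cdot f\, dx=\int_{\partial\Omega}\phi\cdot\Big(Q\,n-\frac{\partial z}{\partial n}\Big)\,
d\sigma\quad\mbox{for all } f\in L_s(\Omega).
\end{equation}
This is the representation formula used in \cite{mr}, integrated against $f$.

If (\ref{St}) has a variational solution $\tilde w\in W^{1,2}(\Omega)$, then $\tilde w=w$. Indeed,
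multiply (\ref{adj}) by $\eta\tilde w$ and integrate by parts, where $\eta=0$ for $r<\lambda$, $\eta=1$
for $r>2\lambda$, $0\le\eta\le1$ and $|\nabla\eta|\le c/\lambda$. Since $\|\nabla\eta\|_2\le c$, the
terms containing $\nabla\eta$ do not exceed $c\,\|\tilde w\|_6\|H\|_{L_3(\{r<2\lambda\})}$. Letting
$\lambda\to0$ and using $\int_\Omega\nabla\tilde w:\nabla z\,dx=0$, we get (\ref{def}) for $\tilde w$.

The choice $z=0$, $Q=\theta-\mbox{const}$ in (\ref{def}) gives
\begin{equation} \label{gauss}
\int_\Omega w\cdot\nabla\theta\, dx=\int_{\partial\Omega}\theta\,\phi\cdot n\, d\sigma
\quad\mbox{for }\theta\in C_0^\infty(\mathbb{R}^3).
\end{equation}
Taking also $Q=0$ and solenoidal $z\in C_0^\infty(\Omega)$, we see that $w$ satisfies the Stokes
system in $\Omega$. In particular, $w$ is biharmonic.

\begin{Le} \label{l1}
The inequality $|w|+d\,|\nabla w|\le cM$ holds in $\Omega$.
\end{Le}

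P r o o f. Fix $x\in\Omega$ and put $h=d(x)$, $B=B(x,h/2)$, $\rho(y)=|y-x|$ and $\gamma=1-3/s>0$.
Choose $f$ vanishing outside $B$ such that $|f|\le1$ and $w\cdot f=|w|$ in $B$. Let $(z,Q)$ solve
(\ref{adj}) with $g=0$. The interior estimate for biharmonic functions and (\ref{def}) yield
\[
|w(x)|+h\,|\nabla w(x)|\le c\,h^{-3}\int_B|w|\, dy\le c\,M h^{-3}\int_{\partial\Omega}H\, d\sigma .
\]
So we have to show that $\int_{\partial\Omega}H\,d\sigma\le c\,h^3$.

1) By Morrey's inequality, every $\theta\in W_0^{1,s}(\Omega)$ satisfies
$|\theta|\le c\,h^\gamma\|\nabla\theta\|_s$ in $B$. Therefore the norm of $f$ in $W^{-1,s'}(\Omega)$ is
at most $c\,h^{3+\gamma}$. Using (A) and the equality $1+3/s'=3+\gamma$, we obtain
\[
\|H\|_{s'}+\|\rho f\|_{s'}\le c\,h^{3+\gamma}.
\]
Define $m$ by $1/m=1/s'-1/3$. Then $2<m<3$, $W_0^{1,s'}\subset L_m$ and $L_{s'}\subset W^{-1,m}$.
For $\ell(y)=y_k-x_k$, $k=1,2,3$, we have
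\[
-\Delta(\ell z)+\nabla(\ell Q)=\ell f-2\,\partial_kz+Q\,e_k,\qquad \nabla\cdot(\ell z)=z_k ,
\]
where $e_k$ is the $k$th coordinate vector. The $L_{s'}$ norm of the first right-hand side, the norm
$\|z\|_m$ and the mean value of $\ell Q$ are all bounded by $c\,h^{3+\gamma}$. Hence (A) with $t=m$
gives the same bound for $\|\nabla(\ell z)\|_m+\|\ell Q\|_m$. Since
$|\ell\,\nabla z|\le|\nabla(\ell z)|+|z|$, summation over $k$ leads to
\begin{equation} \label{weight}
\|\rho H\|_m\le c\,h^{3+\gamma}.
\end{equation}

2) We pass to the boundary. Let $R=\varepsilon\min(r,\rho)$. If $\xi\in\partial\Omega\setminus{\cal S}$
and $|y-\xi|<R(\xi)$, then $R(y)/R(\xi)$ and $\rho(y)/\rho(\xi)$ lie between $3/4$ and $5/4$. In
particular, $y\notin B$. Thus (B) with $t=m$ implies
\[
R(\xi)\,\big(\rho(\xi)H(\xi)\big)^m\le c\int_{\Omega\cap B(\xi,R(\xi))}R(y)^{-2}\,
\big(\rho(y)H(y)\big)^m\, dy .
\]
For given $y$, the points $\xi\in\partial\Omega$ with $|y-\xi|<R(\xi)$ lie in $B(y,2R(y))$, so they form
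a set of area at most $cR(y)^2$. By Fubini's theorem,
$\int_{\partial\Omega}R\,(\rho H)^m\,d\sigma\le c\,\|\rho H\|_m^m$. H\"older's inequality and
(\ref{weight}) now give
\[
\int_{\partial\Omega}H\, d\sigma\le c\,h^{3+\gamma}
\Big(\int_{\partial\Omega}R^{1-m'}\rho^{-m'}\, d\sigma\Big)^{1/m'} .
\]
We apply (\ref{area}) with $a=m'-1<1$ and with $a=0$. It shows that the set
$\lambda\le\rho<2\lambda$ contributes at most $c\,\lambda^{3-2m'}=c\,\lambda^{-\gamma m'}$ to the last
integral. The sum over $\lambda=h,2h,4h,\ldots$ is at most $c\,h^{-\gamma m'}$. Consequently,
$\int_{\partial\Omega}H\,d\sigma\le c\,h^3$. \hfill $\Box$ \\

The next lemma is a version of Hopf's construction.

\begin{Le} \label{l2}
For every $\kappa\in(0,1]$ there exists a solenoidal vector function $\psi\in C_0^\infty(\Omega)$ such
that
\[
d\,|w-\psi|\le c\,\kappa M\ \mbox{ in }\Omega,\qquad \|\nabla\psi\|_2\le c\,M e^{4/\kappa}.
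\]
\end{Le}

P r o o f. Let $D=B_0\setminus\overline\Omega$, where $B_0$ is a ball containing $\overline\Omega$, and
let $\theta\in C_0^\infty(\mathbb{R}^3)$. Because of (\ref{flux}), the right-hand side of (\ref{gauss})
does not change if we subtract from $\theta$ its mean value on each component of $D$. By the trace and
Poincar\'e inequalities in these components,
\[
\Big|\int_\Omega w\cdot\nabla\theta\, dx\Big|\le c\,M\,\|\nabla\theta\|_{L_1(D)} .
\]
The Hahn-Banach theorem provides a vector function $w^*$ on $D$ such that $|w^*|\le cM$ and
$\int_\Omega w\cdot\nabla\theta\,dx=-\int_Dw^*\cdot\nabla\theta\,dx$ for all $\theta$. We extend $w$ by
$w^*$ to $D$ and by zero outside $B_0$. The extension is solenoidal in $\mathbb{R}^3$, and $|w|\le cM$
by Lemma \ref{l1}. With $E(x)=(4\pi|x|)^{-1}$, the vector function $b=\rot\,(E*w)$ is therefore smooth
in $\Omega$ and satisfies
\[
\rot b=w,\qquad |b|\le cM,\qquad \|\nabla b\|_2\le cM .
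\]
The two inequalities follow from the local integrability of $\nabla E$ and from Plancherel's theorem.

Let $\delta\in C^\infty(\Omega)$ be a regularized distance \cite[Ch.VI, \S2]{Stein}, so that $\delta$ is
comparable to $d$ and $|\nabla\delta|+d\,|\nabla^2\delta|\le c$. Take a smooth function $\chi$ equal to
$1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and set
\[
\zeta=\chi(-\kappa\log\delta),\qquad \psi=\rot\,(\zeta b)=\zeta w+\nabla\zeta\times b .
\]
Then $d\,|\nabla\zeta|+d^2|\nabla^2\zeta|\le c\kappa$. At points where $\zeta\ne1$, we have
$\delta\le e^{-1/\kappa}\le\kappa$. This gives the first assertion. On the support of $\zeta$, we have
$\delta\ge e^{-2/\kappa}$ and, by Lemma \ref{l1}, $|\nabla\psi|\le c\,d^{-2}(M+|\nabla b|)$. This gives
the second. \hfill $\Box$

\section{The maximum modulus of solutions of the Navier-Stokes system}

Let ${\cal H}$ be the space of solenoidal vector functions in $W_0^{1,2}(\Omega)$. By a solution of
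(\ref{NS}) we mean a vector function $v=w+u$, where $u\in{\cal H}$ and
\begin{equation} \label{weak}
\nu\int_\Omega\nabla u:\nabla U\, dx=\int_\Omega v\cdot(v\cdot\nabla)\,U\, dx
\quad\mbox{for all }U\in{\cal H}.
\end{equation}
This is the class in which the energy estimate of \cite{mr} is carried out. It contains every weak
solution with finite Dirichlet integral and bounded trace, since $w$ is then the variational solution of
(\ref{St}).

\begin{Th} \label{t1}
Suppose that $\Omega$ is a bounded domain of polyhedral type and that $\phi$ satisfies
{\em (\ref{flux})}. Then {\em (\ref{main})} holds for every solution $v$ of {\em (\ref{NS})}, with
constants $c_0$ and $c_1$ depending only on $\Omega$.
\end{Th}

P r o o f. Replacing $v$ and $\phi$ by $v/\nu$ and $\phi/\nu$, we may assume that $\nu=1$. With $\psi$
from Lemma \ref{l2}, we write $v=U+V$, where $U=u+\psi\in{\cal H}$ and $V=w-\psi$. Since $v$ is
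solenoidal and belongs to $L_6(\Omega)$, the integral of $U\cdot(v\cdot\nabla)U$ vanishes. Hence
(\ref{weak}) and Hardy's inequality yield
\begin{eqnarray*}
\|\nabla U\|_2^2 & = & \int_\Omega\Big(\nabla\psi:\nabla U+V\cdot(V\cdot\nabla)\,U
  +V\cdot(U\cdot\nabla)\,U\Big)\, dx\\
& \le & \big(\|\nabla\psi\|_2+\|V\|_4^2\big)\,\|\nabla U\|_2+C\kappa M\,\|\nabla U\|_2^2 ,
\end{eqnarray*}
where $C$ depends only on $\Omega$. Choose $\kappa=(1+2CM)^{-1}$, so that $C\kappa M\le1/2$, and put
$K=Me^{4/\kappa}\ge M$. By Lemmas \ref{l1}, \ref{l2} and Sobolev's inequality,
$\|\nabla\psi\|_2+\|V\|_6\le cK$. Therefore,
\[
\|v\|_6\le c\,\|\nabla U\|_2+\|V\|_6\le c\,(K+K^2).
\]

By (\ref{weak}) and uniqueness in ${\cal H}$, the vector function $u$ is the velocity in problem
(\ref{adj}) with $f=-\nabla\cdot(v\otimes v)$ and $g=0$. Thus (A) shows that $u\in W_0^{1,t}(\Omega)$
and $\|\nabla u\|_t\le c\,\|v\|_{2t}^2$ whenever $2\le t\le s$ and $v\in L_{2t}(\Omega)$. We use this
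for $t=3$ and then for $t=s$. Since $W_0^{1,3}\subset L_{2s}$, $W_0^{1,s}\subset L_\infty$ and
$|w|\le cM$, we obtain
\[
\|v\|_{2s}\le c\,\big(M+\|v\|_6^2\big)\le c\,(K+K^4),\qquad
\|v\|_\infty\le c\,\big(M+\|v\|_{2s}^2\big)\le c\,(K+K^8).
\]
As $K=Me^{4+8CM}$ and $M^7\le e^{7M}$, the estimate (\ref{main}) follows with $c_1=64C+7$.
\hfill $\Box$ \\

{\bf Remark.} The theorem remains true if the fluxes $F_j=\int_{\Gamma_j}\phi\cdot n\,d\sigma$ satisfy
$\sum F_j=0$ and $\sum|F_j|\le c_2\nu$, where $c_2>0$ is a sufficiently small constant depending on
$\Omega$. To see this, let $\nu=1$, let $\Gamma_0$ be the outer boundary, and fix a point $a_j$ in the
cavity bounded by $\Gamma_j$, $j\ge1$. The field $w_0(x)=\sum_{j\ge1}F_j\nabla E(x-a_j)$ is harmonic and
solenoidal near $\overline\Omega$, has the fluxes $F_j$, and satisfies $|w_0|\le c\sum|F_j|\le cM$ on
$\overline\Omega$. Applying Lemmas \ref{l1} and \ref{l2} to $w-w_0$, we get $|w|\le cM$ and
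$d\,|w-\psi|\le c\,(\kappa M+c_2)$. The additional term $c\,c_2\|\nabla U\|_2^2$ in the energy estimate
is absorbed by the left-hand side, and the rest of the proof is unchanged.

\end{document}
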